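# Double Machine Learning Without Rate Assumptions in Partially Linear Endogenous Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Confidence intervals from double machine learning (DML) are valid if the nuisance functions are learned fast enough. We determine how much power remains if a test must instead be valid for all measurable nuisance functions and all learners. In smooth conditional models, the efficiency bound is the distance of the score from a convex cone. If the model allows learner errors to be detected, we construct a test that is always valid and attains this bound whenever the learner happens to converge faster than $N^{-1/4}$. In the Gaussian partially linear endogenous model with known noise covariances, we obtain the exact finite sample power envelope. Asymptotically, dropping all rate assumptions costs a factor of two in sample size. We also give a confidence set that is valid for every sample size and instrument strength. Its length adapts to the unknown learner errors $\delta_A$ and $\delta_g$ at the optimal order $(N^{-1/4}+\delta_A)(N^{-1/4}+\delta_g)$. Some knowledge of the noise is necessary. If the first stage is not a polynomial, the variance of the Gaussian instrument noise and a moment bound suffice, and any polynomial learning rate yields length of order $N^{-1/2}$.

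## 1 Introduction

Partially linear models (PLMs) describe the effect of a treatment by one coefficient and leave the effect of the other covariates unspecified. Consider
$$
Y=\beta_0X+g(W)+U, \tag{1}
$$
where hidden confounding may correlate $X$ with $U$. An instrument $A$ with $\mathbb E[U\mid A,W]=0$ can then identify $\beta_0$.

DML (Chernozhukov et al., 2018) regresses $A$, $X$, and $Y$ on $W$ with machine learners and applies two-stage least squares to the residuals. Emmenegger and Bühlmann (2021) regularize this estimator, with the aim of shortening its confidence intervals while keeping their coverage. Both coverage guarantees require products of learner errors to be $o(N^{-1/2})$, where $N$ is the sample size. A user of a black-box learner rarely knows whether this holds.

The condition appears hard to avoid. If the nuisance functions are unrestricted, uniformly consistent estimation typically fails (Robins and Ritov, 1997), and conditional independence cannot be tested (Shah and Peters, 2020). The tests of Liu et al. (2020) can show that the bias of DML is too large, but they cannot confirm that it is small.

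We call a procedure *rate-free* if it is valid for all nuisance functions and all learners. Its precision may depend on the quality of the learners, but its validity may not. We ask when rate-free inference at the parametric rate is possible, and what it costs.

### 1.1 Our Contribution

A small example shows the mechanism. We test $\beta_0=0$ with one instrument, and we know that the noise terms of $A$ and $Y$ have unit variance. Let $R_A$ and $R_Y$ be the residuals, and let $\Delta_A(W)$ and $\Delta_Y(W)$ be the errors of the learners. Under the hypothesis, the DML score $R_AR_Y$ has mean $\mathbb E[\Delta_A\Delta_Y]$, whose sign is unknown. The regularized score
$$
R_AR_Y-\tfrac12(R_A^2-1)-\tfrac12(R_Y^2-1) \tag{2}
$$
has mean $-\frac12\mathbb E[(\Delta_A-\Delta_Y)^2]\le0$ for any learners. A poor learner can therefore only make the one-sided test conservative. With good learners, (2) has the same local drift as the DML score and twice its variance. We show that this factor cannot be improved and that (2) is an instance of a general construction.

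First, we give an efficiency theory for rate-free tests (Theorem 2.4). The bound is obtained by projecting the score on a cone in place of the nuisance tangent space. A feasible test attains it. In an exogenous PLM with Gaussian response noise of known variance, the cost in sample size is as follows (Corollary 2.6).

| Law of the treatment given $W$ | Cost factor |
|---|---|
| Gaussian with known variance, or Poisson | $2$ |
| Binomial with two trials | $1+\sqrt2$ |
| Bernoulli | $\infty$ |

Second, we solve the Gaussian endogenous PLM with known noise covariances in finite samples. Theorem 3.1 gives the exact power envelope. Theorem 3.2 gives a confidence set whose length adapts optimally to the learner errors. Its lower bound also shows that knowledge of the noise cannot be dropped.

Third, a nonlinear first stage can replace knowledge of the response noise (Theorem 4.1). In particular, suppose that $X$ and $Y$ are bounded and that the instrument is relevant and has Gaussian noise of known variance. Then a single learner converging at any polynomial rate gives rate-free confidence sets of length $O_P(N^{-1/2})$.

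### 1.2 Additional Literature

Structure-agnostic theory determines the best estimation error under given bounds on the learner errors (Balakrishnan et al., 2023; Jin et al., 2025; Gu et al., 2026; Hu and Simchi-Levi, 2026). Jin et al. (2025) show that the product of the errors remains unavoidable for Gaussian treatment noise of known variance. We show that, with known noise, one need not know the size of this product to make valid inference.

Higher-order orthogonal scores (Mackey et al., 2018; Bonhomme et al., 2024) weaken the rate condition but still need a rate for coverage. Perturbed DML (Zheng et al., 2025) and bias-aware intervals (Chernozhukov and Shi, 2026) allow slow learners under structural or sensitivity assumptions. Model-X inference (Candès et al., 2018) needs no rate, but it takes the whole conditional law of one variable given the others as known, including its mean.

Several ingredients come from earlier work. The cone of centered likelihood ratios appears in Lindsay's (1983) study of information in mixture models. Local power bounds over tangent cones are given by Rieder (2014) and by Argañaraz and Escanciano (2023), who also discuss one-sided orthogonality and oracle tests. What is new in Theorem 2.4 is the connection to unrestricted nuisance functions, and a test with estimated nuisance functions that is valid globally and attains the bound.

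Lemma 2.2 is a standard device in impossibility proofs such as those of Robins and Ritov (1997). Gaussian least favorable distributions for variance testing go back to Lehmann and Stein (1948). Certifying the error of an estimator down to $N^{-1/4}$ is due to Li (1989); see also Robins and van der Vaart (2006). Bounding a bias by two unexplained variances is familiar from sensitivity analysis (Chernozhukov et al., 2021). Eckles et al. (2020) exploit a known noise law in regression discontinuity designs.

*Outline of the Paper.* Section 2 develops the general bound. Section 3 treats the endogenous PLM with known noise covariances, and Section 4 treats nonlinear first stages. Section 5 concludes. All proofs are in the appendix.

*Notation.* We fix $\alpha\in(0,1/2)$ and put $z_\alpha=\Phi^{-1}(1-\alpha)$. The Euclidean norm is $|\cdot|$, the $L^2$ norm under the law of $W$ is $\|\cdot\|_2$, and $\mathrm{Id}$ is an identity matrix. The variable $W$ takes values in a standard Borel space.

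Learners are fixed measurable functions that may depend on $N$. By conditioning, this covers training on a separate part of the data. If a learner has error $O_P(n^{-a})$ with $a>1/4$ on $n$ observations, then $n=N/\log N$ suffices for the efficiency results below, so the split costs nothing to first order.

## 2 An Efficiency Bound for Rate-Free Inference

### 2.1 Rate-Free Tests

We observe $N$ iid copies of $(Z,W)$. Let $\{Q_{\beta,\theta}\}$ be a family of laws of $Z$, with $\beta\in\mathbb R$ and $\theta\in\Theta$. Denote by $\mathcal P(b)$ the set of laws under which
$$
Z\mid W\sim Q_{b,\eta(W)}
$$
for some measurable function $\eta$ with values in $\Theta$. The law of $W$ is arbitrary.

**Definition 2.1.** Tests $\phi_N$ of $\beta_0=b$ are *rate-free of level $\alpha$* if $\limsup_N\sup_{P\in\mathcal P(b)}\mathbb E_P[\phi_N]\le\alpha$.

A sufficiently rough nuisance function acts like a hidden variable.

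**Lemma 2.2.** *Let $W$ have an atomless law, and let $H$ be independent of $W$. Let $\bar P$ be the law of $(Z,W)$ if $Z\mid(W,H)\sim Q_{b,\eta(W,H)}$. Then every test $\phi$ based on $N$ observations satisfies $\mathbb E_{\bar P}[\phi]\le\sup_{P\in\mathcal P(b)}\mathbb E_P[\phi]$.*

We call such a $\bar P$ a *hidden-variable law with coefficient $b$*.

### 2.2 The Conic Information

Fix $b$. Write $p_\theta$ for the density of $Q_{b,\theta}$ with respect to a measure $\mu$, and $\mathbb E_\theta$ for its expectation.

**Assumption 2.3.** The set $\Theta\subset\mathbb R^r$ is compact and convex with nonempty interior.

1. The density $p_\theta(z)$ is positive and twice continuously differentiable in $\theta$. It and its first two derivatives are bounded in norm by a function $G(z)$ with $\int G^2/\inf_\theta p_\theta\,d\mu<\infty$.
2. The family $\beta\mapsto Q_{\beta,\theta}$ is differentiable in quadratic mean at $b$, uniformly in $\theta$, with score $\ell_\theta$. The map $\theta\mapsto\ell_\theta\sqrt{p_\theta}$ is continuous in $L^2(\mu)$.
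3. For every interior $\theta$, the functions $p_\theta,\partial_1p_\theta,\dots,\partial_rp_\theta$ are linearly independent. Moreover, there is a *certificate* $\psi\in L^2(p_\theta)$, meaning that $\mathbb E_\theta[\psi]=0$ and $\mathbb E_{\theta'}[\psi]\ge|\theta'-\theta|^2$ for all $\theta'\in\Theta$.

These conditions concern the family $Q_{\beta,\theta}$ only. They do not restrict how $\eta$ depends on $W$. A certificate detects learner error as overdispersion. For a Poisson variable $Z$ with mean $\theta$, we can take $\psi=(Z-\theta)^2-Z$. A Bernoulli variable has no certificate.

Let $\mathcal C_\theta\subset L^2(p_\theta)$ be the closed convex cone generated by $\{p_{\theta'}/p_\theta-1:\theta'\in\Theta\}$. The *conic information* is
$$
J(\theta)=\min_{v\in\mathcal C_\theta}\mathbb E_\theta[(\ell_\theta-v)^2].
$$
Let $\varphi_\theta$ be the residual of $\ell_\theta$ from this projection. The properties of projections on cones give
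$$
\mathbb E_\theta[\varphi_\theta]=0,\qquad
\mathbb E_{\theta'}[\varphi_\theta]\le0\ \text{ for all }\theta',\qquad
\mathbb E_\theta[\ell_\theta\varphi_\theta]=\mathbb E_\theta[\varphi_\theta^2]=J(\theta). \tag{3}
$$
For interior $\theta$, the cone contains the linear span of the nuisance scores. Hence $J(\theta)$ is at most the usual efficient information $I(\theta)$, and $\varphi_\theta$ is Neyman orthogonal.

### 2.3 Formulation of the Test and its Asymptotic Properties

Let $\mathcal V_N(\theta)$ be the closed convex set of functions $\varphi$ that satisfy
$$
|\varphi|\le N^{1/8},\qquad \mathbb E_\theta[\varphi]=0,\qquad \mathbb E_{\theta'}[\varphi]\le0\ \text{ for all }\theta'\in\Theta .
$$
Let $\varphi_{N,\theta}$ be the projection of $\ell_\theta$ on $\mathcal V_N(\theta)$ in $L^2(p_\theta)$.

Take any learner $\hat\eta$ with values in $\Theta$. After moving its values by at most $1/N$, we may assume that it takes finitely many values, all of them interior. Put $\xi_i=\varphi_{N,\hat\eta(W_i)}(Z_i)$. We reject $\beta_0=b$ in favor of $\beta_0>b$ if
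$$
\sum_{i=1}^N\xi_i>z_\alpha\Big(\sum_{i=1}^N\xi_i^2+\sqrt N\Big)^{1/2}. \tag{4}
$$

To study power, fix an atomless law of $W$ and a function $\eta_0$ with values in the interior of $\Theta$. For $h>0$, let $P_{N,h}$ be the law with $Z\mid W\sim Q_{b+h/\sqrt N,\,\eta_0(W)}$. Put $J=\mathbb E[J(\eta_0(W))]$.

**Theorem 2.4.** *Suppose that parts 1 and 2 of Assumption 2.3 hold.*

*(a) All rate-free tests of level $\alpha$, including those that depend on $\eta_0$, satisfy*
$$
\limsup_N\mathbb E_{P_{N,h}}[\phi_N]\le\Phi(h\sqrt J-z_\alpha).
$$

*(b) The test (4) is rate-free of level $\alpha$ for every sequence of learners.*

*(c) If part 3 also holds, $J>0$, and $\|\hat\eta-\eta_0\|_2=o(N^{-1/4})$, then the power of (4) converges to $\Phi(h\sqrt J-z_\alpha)$ for every $h>0$.*

Thus, the familiar $N^{-1/4}$ condition is needed only for power. The proof of (b) is uniform in $b$, so inverting the tests gives uniformly valid confidence sets. Alternatives $\beta_0<b$ are handled by replacing $\ell_\theta$ with $-\ell_\theta$.

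The next result says when the parametric rate is available in both directions.

**Proposition 2.5.** *Suppose that Assumption 2.3 holds, and let $\theta$ be interior. The conic information is positive for both $\ell_\theta$ and $-\ell_\theta$ if and only if $I(\theta)>0$ and some certificate at $\theta$ is uncorrelated with $\ell_\theta$.*

In PLMs, the bound has a closed form.

**Corollary 2.6.** *In (1), let $U\sim\mathcal N(0,\sigma^2)$ be independent of $(X,W)$, with $\sigma$ known. Given $W$, let $X$ have mean $m(W)$ and be Gaussian with known variance, Poisson, or binomial with $L$ trials. Let $\theta=(m,g)$ range over a compact rectangle on which $X$ is nondegenerate. For interior $\theta$, we have $I(\theta)=\operatorname{Var}_\theta(X)/\sigma^2$ and*
$$
J(\theta)=\frac{\rho}{1+\rho}\,I(\theta),
$$
*where $\rho=1$ in the first two cases and $\rho=\sqrt{1-1/L}$ in the third. Assumption 2.3 holds, except for the existence of a certificate if $L=1$.*

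## 3 The Endogenous PLM with Known Noise Covariances

Consider the structural equation model
$$
A\leftarrow m_A(W)+\varepsilon_A,\qquad X\leftarrow f(A,W)+V,\qquad Y\leftarrow\beta_0X+g(W)+U. \tag{5}
$$
The variables $W$, $\varepsilon_A$, and $(U,V)$ are independent. The instrument has dimension $q$, and $\varepsilon_A\sim\mathcal N(0,\mathrm{Id})$. The reduced-form noise satisfies $(U+\beta_0V,V)\sim\mathcal N(0,\Omega)$ for a known matrix $\Omega$ with
$$
\sigma_b^2:=(1,-b)\,\Omega\,(1,-b)^T>0\quad\text{for all }b.
$$
The functions $m_A$, $f$, and $g$ are only required to be measurable. In particular, the instrument may be irrelevant. The exogenous PLM is the special case $X=A$.

In this section, $\mathcal P(b)$ is the set of laws (5) with $\beta_0=b$. Lemma 2.2 applies with $\eta(w)=(m_A(w),f(\cdot,w),g(w))$.

Whenever $X$ is square integrable, put $m_X(W)=\mathbb E[X\mid W]$ and $\pi=\mathbb E[\varepsilon_AX]$. The first stage is *linear* if $f(a,w)=m_X(w)+\pi^T(a-m_A(w))$. Given learners $\hat m_A$, $\hat m_X$, and $\hat m_Y$, define
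$$
R_{A,i}=A_i-\hat m_A(W_i),\qquad R_{b,i}=Y_i-\hat m_Y(W_i)-b\big(X_i-\hat m_X(W_i)\big),
$$
and stack them into $D_i(b)=(R_{A,i},R_{b,i}/\sigma_b)\in\mathbb R^{q+1}$. The learner errors are
$$
\delta_A=\|\hat m_A-m_A\|_2,\qquad\delta_X=\|\hat m_X-m_X\|_2,\qquad\delta_g=\|\hat m_Y-\beta_0\hat m_X-g\|_2 .
$$

### 3.1 The Exact Power Envelope

If $\beta_0=b$, no learner can reduce the second moment of $D_i(b)$ below one in any direction. We therefore reject if the residuals are too small. Let $\Psi_N$ be the $\chi^2_N$ distribution function. For a unit vector $v$, reject if
$$
\sum_{i=1}^N\big(v^TD_i(b)\big)^2<\Psi_N^{-1}(\alpha). \tag{6}
$$

**Theorem 3.1.**

*(a) The test (6) has level $\alpha$ on $\mathcal P(b)$ for all $N$, all $v$, and all learners.*

*(b) Let $P\in\mathcal P(\beta_0)$ have a linear first stage and an atomless law of $W$. Put*
$$
\kappa=\frac{|\beta_0-b|\,|\pi|}{\sigma_b},\qquad\lambda=\Big(\sqrt{1+\kappa^2/4}-\kappa/2\Big)^2 .
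$$
*The largest power at $P$ among all tests of level $\alpha$ on $\mathcal P(b)$ equals $\Psi_N\big(\Psi_N^{-1}(\alpha)/\lambda\big)$.*

*(c) Let $\beta_0=b+h/\sqrt N$ with $h>0$. Fix $m_A$, $f$, $g$, and the law of $W$ such that $\mathbb E[X^2]<\infty$ and $\pi\neq0$. Suppose that $\delta_A+\delta_g=o(N^{-1/4})$ and $\delta_X=O(1)$. Take $v=(\hat u,-1)/\sqrt2$ for unit vectors $\hat u\to\pi/|\pi|$. Then the power of (6) converges to*
$$
\Phi\Big(\frac{h|\pi|}{\sqrt2\,\sigma_b}-z_\alpha\Big),
$$
*which is also the limit of the envelope in (b).*

The vector $\hat u$ can be estimated on the training data. Under its rate conditions, the DML estimator of Emmenegger and Bühlmann (2021, Theorem 3.1) has asymptotic variance $\sigma_b^2/|\pi|^2$ in this setting. Its local power is $\Phi(h|\pi|/\sigma_b-z_\alpha)$. Hence (6) matches DML with twice as many observations. For a linear first stage, no rate-free test does so with asymptotically fewer.

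### 3.2 A Confidence Set that Adapts to the Learners

Let $N\ge2q+2$. Let $c_N$ be the $\alpha$-quantile of the smallest eigenvalue of a standard Wishart matrix of dimension $q+1$ with $N-q-1$ degrees of freedom. Define
$$
C_N=\Big\{b:\ \lambda_{\min}\Big(\sum_{i=1}^ND_i(b)D_i(b)^T\Big)\ge c_N\Big\}. \tag{7}
$$
This set has a k-class interpretation. Suppose that $q=1$ and $S=\sum_iR_{A,i}^2>c_N$, and let $\Pi$ project on the vector $R_A$. Taking a Schur complement, $b\in C_N$ is equivalent to the quadratic inequality
$$
R_b^T\big(\mathrm{Id}+(\gamma-1)\Pi\big)R_b\ge c_N\sigma_b^2,\qquad\gamma=-\frac{c_N}{S-c_N}.
$$
The left side is the regularized objective of Emmenegger and Bühlmann (2021), with a negative parameter $\gamma$ set by the excess residual variance of the instrument.

**Theorem 3.2.**

*(a) We have $P(\beta_0\in C_N)\ge1-\alpha$ for every law (5) and all learners.*

*(b) Consider a sequence of laws with fixed $\beta_0$ and $\Omega$. Suppose that $|\pi|$ is bounded away from zero, that $\delta_A\to0$, and that $\delta_X$, $\delta_g$, and $\mathbb E[(f(A,W)-m_X(W))^4]$ are bounded. Then*
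$$
\sup_{b\in C_N}|b-\beta_0|=O_P\big((N^{-1/4}+\delta_A)(N^{-1/4}+\delta_g)\big).
$$

*(c) Fix $\alpha<1/3$, $\beta_0$, $\Omega$, $\pi\ne0$, and an atomless law of $W$. There are constants $c,C>0$ with the following property. Take any $N$, any learners, any $\delta_1,\delta_2\in[0,1]$, and any confidence set $\tilde C$ with coverage at least $1-\alpha$ under all laws (5). Then some $P\in\mathcal P(\beta_0)$ has a linear first stage with coefficient $\pi$, satisfies $\delta_A\le\delta_1$, $\delta_g\le\delta_2$, and $\delta_X\le C$, and has*
$$
P\big(\operatorname{diam}\tilde C\ge c\,(N^{-1/4}+\delta_1)(N^{-1/4}+\delta_2)\big)\ge1-3\alpha .
$$

Taking $\delta_1=\delta_2=1$ shows that $\beta_0$ has no uniformly consistent estimator. Nevertheless, $C_N$ has parametric length as soon as both errors are $O(N^{-1/4})$.

The assumptions on the noise can be weakened, but not removed.

**Proposition 3.3.**

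*(a) The set $C_N$ keeps its coverage if $\mathrm{Id}$ and $\Omega$ are only lower bounds for the two noise covariance matrices.*

*(b) Drop Gaussianity and independence of the noise. Suppose that, given $W$, the vector $(\varepsilon_A,U/\sigma_{\beta_0})$ has mean zero and covariance $\mathrm{Id}$, and that its norm has fourth moment at most $K$. Then (7) has coverage at least $1-\alpha$ with $c_N=N-(\sqrt{KN}+(q+1)^2)/\alpha$.*

*(c) Let $\alpha<1/3$. If $\Omega$ is unknown, every confidence set that is valid for all nuisance functions has worst-case diameter of order at least $N^{-1/4}$. If the covariance of $\varepsilon_A$ is also unknown, the worst-case diameter does not tend to zero. Both statements hold over laws with error-free learners, a fixed linear first stage, and bounded noise covariances.*

## 4 Nonlinear First Stages

Under endogeneity, $\Omega$ includes the variance due to hidden confounders and may be hard to know. We now only assume
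$$
A=m_A(W)+\varepsilon_A,\qquad\mathbb E[Y-\beta_0X\mid A,W]=g(W),\qquad\mathbb E[(Y-\beta_0X)^2\mid A,W]\le B^2(1+\beta_0^2). \tag{8}
$$
Here, $\varepsilon_A\sim\mathcal N(0,\mathrm{Id})$ is independent of $W$, the constant $B$ is known, and $\mathbb E[X^2]<\infty$. If $|X|\le1$ and $|Y|\le1$, we can take $B=\sqrt2$.

For a trigonometric polynomial $F(t)=\sum_\omega a_\omega e^{i\omega^Tt}$, put $F^\sharp(t)=\sum_\omega a_\omega e^{i\omega^Tt+|\omega|^2/2}$. Then $\mathbb E[F^\sharp(t+\varepsilon_A)]=F(t)$.

Enumerate by $j=1,2,\dots$ all choices of an integer $k\ge1$, vectors $s,\omega\in\mathbb Q^q$, a function $\chi\in\{\cos,\sin\}$, and a set $E$ from a countable algebra that generates the Borel sets of the covariate space. Define
$$
\psi_j=\big[(1-\cos s^Tt)^k\big]^\sharp(R_A),\qquad
\varphi_j=\big[(1-\cos s^Tt)^k\chi(\omega^Tt)\big]^\sharp(R_A)\,1_E(W),
$$
where $R_A=A-\hat m_A(W)$. Let $K_j$ be one plus the sum of the supremum norms of the two transformed polynomials. With $\mathbb P_N$ denoting the sample mean, put
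$$
C_N^*=\bigg\{b:\ \frac{|\mathbb P_N[\varphi_j\,(Y-bX)]|}{B\sqrt{1+b^2}}\le\mathbb P_N[\psi_j]+K_j\sqrt{\frac{2^{j+1}}{\alpha N}}\ \text{ for all }j\bigg\}.
$$
Only $m_A$ is learned.

**Theorem 4.1.**

*(a) We have $P(\beta_0\in C_N^*)\ge1-\alpha$ for all $N$, all laws satisfying (8), and all learners.*

*(b) Fix such a law and an integer $k\ge1$. Suppose that, with positive probability, $a\mapsto\mathbb E[X\mid A=a,W]$ is not almost everywhere equal to a polynomial of degree less than $2k$. If $\rho_N=\mathbb E|\hat m_A(W)-m_A(W)|^{2k}\to0$, then*
$$
\sup_{b\in C_N^*}|b-\beta_0|=O_P(N^{-1/2}+\rho_N).
$$

The set $C_N^*$ does not depend on $k$. A bounded nonconstant first stage is not a polynomial, so (b) then holds for every $k$. Any learner with supremum norm error $O(N^{-a})$ for some $a>0$ therefore gives parametric length, and $a$ need not be known. We have not optimized the constants.

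The introductory example of Emmenegger and Bühlmann (2021, Figure 1) is of this kind. There, $A=3\tanh(2W)+\varepsilon_A$ with symmetric $W$, and $A$ enters $X$ through $-|A|$. Symmetry gives $\mathbb E[\varepsilon_AX]=0$, so the two-stage least squares moment does not identify $\beta_0$. However, (8) holds for some $B$, and Theorem 4.1 applies for every $k$.

## 5 Conclusion

The rate conditions of DML serve both validity and power. If the model can detect learner errors, they are needed only for power. Scores whose bias has a known sign then take the place of general orthogonal scores, and the conic information is the resulting efficiency bound. In the Gaussian endogenous PLM, it is half of the usual information.

The required knowledge of the noise is a real assumption. It has to come from the design, from the measurement process, or from a mean-variance relation. By Proposition 3.3, estimating the noise covariances from the same data is not a substitute. Our exact constants concern one-sided tests. For two-sided sets, we have determined the optimal order of the length but not its constant.

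## Appendix A: Proofs of Section 2

**Proof of Lemma 2.2.** Partition the covariate space into $K$ cells of probability $1/K$. Draw iid copies $H_1,\dots,H_K$ of $H$, and use the nuisance function $\eta(w,H_l)$ on cell $l$. Every realization defines a law in $\mathcal P(b)$.

Average the law of the sample over these realizations. Given $W_1,\dots,W_N$ in distinct cells, the average coincides with the conditional law under $\bar P^N$. Two observations share a cell with probability at most $N^2/K$. Let $K\to\infty$. ∎

For a function $\varphi$, write $M_\varphi(\theta)=\mathbb E_\theta[\varphi]$. By part 1 of Assumption 2.3, dominated convergence, and the Cauchy–Schwarz inequality, there is a constant $C$ with
$$
\|M_\varphi\|_{C^2(\Theta)}\le C\,\mathbb E_\theta[\varphi^2]^{1/2}\qquad\text{for all }\theta\in\Theta\text{ and }\varphi\in L^2(p_\theta). \tag{9}
$$
Define
$$
J_N(\theta)=\max_{\varphi\in\mathcal V_N(\theta)}\mathbb E_\theta[2\ell_\theta\varphi-\varphi^2].
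$$
The maximum is attained at $\varphi_{N,\theta}$. Because $0\in\mathcal V_N(\theta)$, we have $J_N(\theta)\ge0$ and $\mathbb E_\theta[\varphi_{N,\theta}^2]\le\mathbb E_\theta[\ell_\theta^2]$. The last quantity is bounded on $\Theta$.

**Lemma A.1.** *Under Assumption 2.3, if $\theta_N\to\theta_0$ and $\theta_0$ is interior, then $\liminf_NJ_N(\theta_N)\ge J(\theta_0)$.*

**Proof.** Norms are taken in $L^2(p_{\theta_0})$. Let $\psi$ be a certificate at $\theta_0$, fix $\epsilon>0$, and put $f_1=\varphi_{\theta_0}-\epsilon\psi$. By (3), we have $M_{f_1}(\theta)\le-\epsilon|\theta-\theta_0|^2$, with equality at $\theta_0$. Hence $M_{f_1}$ has zero gradient at $\theta_0$, and its Hessian is at most $-\epsilon\,\mathrm{Id}$ on some ball $\mathcal B\subset\Theta$ around $\theta_0$.

Consequently, there is a $\tau>0$ with the following property. If $\|M-M_{f_1}\|_{C^2}\le\tau$, and if $M$ and its gradient vanish at a point of $\mathcal B$, then $M\le0$ on $\Theta$. Indeed, for small $\tau$ such an $M$ is concave on $\mathcal B$ and negative outside $\mathcal B$.

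By linear independence, there are bounded functions $u_0,\dots,u_r$ for which the vectors $(M_{u_l}(\theta),\nabla M_{u_l}(\theta))$ form a basis of $\mathbb R^{r+1}$ at $\theta=\theta_0$, and hence also nearby.

Choose a bounded $f_2$ with $\|f_2-f_1\|\le\delta$. For large $N$, subtract from $f_2$ the combination of the $u_l$ that makes its mean function and the gradient of that function vanish at $\theta_N$. Call the result $f_{3,N}$. By (9), the coefficients converge to a vector of norm $O(\delta)$. Thus $f_{3,N}$ converges uniformly to a bounded function $f_3$ with $\|f_3-f_1\|=O(\delta)$.

For small $\delta$, inequality (9) and the property above give $f_{3,N}\in\mathcal V_N(\theta_N)$ for all large $N$. By the continuity in parts 1 and 2 of the assumption,
$$
\liminf_NJ_N(\theta_N)\ge\mathbb E_{\theta_0}[2\ell_{\theta_0}f_3-f_3^2].
$$
Let $\delta\to0$ and then $\epsilon\to0$. By (3), the right side tends to $J(\theta_0)$. ∎

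**Proof of Theorem 2.4.** Let $P_0$ be the law with parameters $(b,\eta_0)$, write $\mathbb E_0$ for its expectation, and put $\ell=\ell_{\eta_0(W)}(Z)$.

*(a)* For every $\theta$, the functions $\sum_lc_l(p_{\theta_l}/p_\theta-1)$ are dense in $\mathcal C_\theta$, where the sums are finite, the $c_l\ge0$ are rational, and the $\theta_l$ come from a countable dense subset of $\Theta$. Enumerate these combinations, starting with zero. For each $w$, select the one closest to $\ell_{\eta_0(w)}$ among the first $K$. By dominated convergence as $K\to\infty$, for every $\epsilon>0$ we obtain a finite sum
$$
v(z,w)=\sum_lc_l(w)\Big(\frac{p_{\theta_l}(z)}{p_{\eta_0(w)}(z)}-1\Big)
$$
with bounded measurable $c_l\ge0$ and $\mathbb E_0[(\ell-v)^2]\le J+\epsilon$.

Put $t=h/\sqrt N$. For large $N$, the measure $d\bar P_N=(1+tv)\,dP_0$ is a hidden-variable law with coefficient $b$: it replaces $\eta_0(w)$ by $\theta_l$ with probability $tc_l(w)$. Lemma 2.2 gives $\limsup_N\mathbb E_{\bar P_N}[\phi_N]\le\alpha$.

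The paths $P_{N,h}$ and $\bar P_N$ are differentiable in quadratic mean at $P_0$, with scores $\ell$ and $v$. For the second path, this follows from $|\sqrt{1+tv}-1|\le t|v|$ and dominated convergence. We apply the likelihood expansion in van der Vaart (1998, Lemma 25.14) and Le Cam's third lemma. Under $\bar P_N^N$, the log likelihood ratio of $P_{N,h}^N$ to $\bar P_N^N$ converges to $\mathcal N(-\tau^2/2,\tau^2)$, where $\tau^2=h^2\mathbb E_0[(\ell-v)^2]$. The Neyman–Pearson lemma bounds the limiting power by $\Phi(\tau-z_\alpha)$. Let $\epsilon\to0$.

*(b)* Take any sequence of laws in $\mathcal P(b)$. The $\xi_i$ are iid, bounded by $N^{1/8}$, and have nonpositive mean. Put $s^2=\mathbb E[\xi_1^2]$. By passing to subsequences, it suffices to treat two cases.

If $Ns^2\le N^{3/8}$, rejection implies $\sum_i(\xi_i-\mathbb E\xi_i)>z_\alpha N^{1/4}$. By Chebyshev's inequality, this has probability at most $z_\alpha^{-2}N^{-1/8}$.

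If $Ns^2>N^{3/8}$, the ratio $\sum_i\xi_i^2/(Ns^2)$ has mean one and variance at most $N^{-1/8}$. The variables $(\xi_i-\mathbb E\xi_i)/(s\sqrt N)$ are bounded by $2N^{-1/16}$, and their sum has variance at most one. Every limit law of the sum is therefore centered Gaussian with variance at most one. The limiting rejection probability is at most $\alpha$.

*(c)* Put $\xi=\varphi_{N,\hat\eta(W)}(Z)$. For interior $\theta$, the mean function of $\varphi_{N,\theta}$ attains its maximum, zero, at $\theta$. A Taylor expansion and (9) give
$$
|\mathbb E_0[\xi]|\le C\|\hat\eta-\eta_0\|_2^2=o(N^{-1/2}). \tag{10}
$$
Part 1 of the assumption makes $\theta\mapsto\sqrt{p_\theta}$ Lipschitz in $L^2(\mu)$. Hence, in $L^2$ of the product of $\mu$ and the law of $W$,
$$
\big\|\xi\,(\sqrt{p_{\hat\eta}}-\sqrt{p_{\eta_0}})\big\|\le CN^{1/8}\|\hat\eta-\eta_0\|_2\to0 .
$$
Part 2 gives $\|\ell_{\hat\eta}\sqrt{p_{\hat\eta}}-\ell_{\eta_0}\sqrt{p_{\eta_0}}\|\to0$ in the same space. Thus $a_N=\mathbb E_0[\ell\xi]$ and $v_N=\mathbb E_0[\xi^2]$ are bounded, and
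$$
2a_N-v_N=\mathbb E[J_N(\hat\eta(W))]+o(1).
$$

Every subsequence has a further subsequence along which $a_N\to a$, $v_N\to v$, and $\hat\eta(W)\to\eta_0(W)$ almost surely. Lemma A.1 and Fatou's lemma yield $2a-v\ge J>0$. It follows that $a>0$, that $v>0$ by the Cauchy–Schwarz inequality, and that $a^2/v\ge2a-v\ge J$.

Under $P_0$, we have $N^{-1}\sum_i\xi_i^2\to v$ in probability. By (10) and the Lindeberg–Feller theorem, $N^{-1/2}\sum_i(\xi_i,\ell_i)$ is asymptotically centered Gaussian, and its components have covariance $a$. By Le Cam's third lemma, the power of (4) tends to
$$
\Phi(ha/\sqrt v-z_\alpha)\ge\Phi(h\sqrt J-z_\alpha)
$$
along the subsequence. Parts (a) and (b) give the reverse inequality. ∎

**Proof of Proposition 2.5.** Suppose that $I(\theta)>0$ and that the certificate $\psi$ is uncorrelated with $\ell_\theta$. Let $\ell^*$ be the usual efficient score. Its mean function and the gradient of that function vanish at $\theta$, so (9) gives $|M_{\ell^*}(\theta')|\le K|\theta'-\theta|^2$ for some $K$. Therefore $\pm\ell^*-K\psi$ has nonpositive inner product with every element of $\mathcal C_\theta$. Its inner product with $\pm\ell_\theta$ is $I(\theta)>0$. Hence $\pm\ell_\theta\notin\mathcal C_\theta$.

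Conversely, suppose that both informations are positive. Then $I(\theta)\ge J(\theta)>0$. Let $\varphi^\pm$ be the residuals of $\pm\ell_\theta$. By (3), subtracting a nonnegative multiple of $\varphi^+$ or $\varphi^-$ from a certificate gives another certificate. The inner products of $\varphi^+$ and $\varphi^-$ with $\ell_\theta$ have opposite signs, so one such certificate is uncorrelated with $\ell_\theta$. ∎

**Proof of Corollary 2.6.** At $\beta=b$, the variables $X$ and $Y-bX$ are independent given $W$ and follow exponential families with all exponential moments. This gives part 1 of the assumption. Part 2 holds because $\beta$ shifts a Gaussian mean by a multiple of $X$, whose moments are bounded on $\Theta$.

Let $x$ and $e$ be $X$ and $Y-bX$ standardized under $\theta$. Then $\ell_\theta=Xe/\sigma=me/\sigma+\sqrt{I(\theta)}\,xe$. The cone contains all multiples of the nuisance score $e$. It remains to compute the squared distance of $xe$ from the cone.

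Let $s$ and $t$ be standardized shifts of the two means. The two likelihood ratios have the $L^2$ expansions
$$
1+sx+s^2x_2+o(s^2)\qquad\text{and}\qquad1+te+t^2e_2+o(t^2).
$$
Two likelihood ratios with shifts $s$ and $s'$ have inner product $e^{ss'}$ in the Gaussian and Poisson cases and $(1+ss'/L)^L$ in the binomial case. Comparing coefficients shows that $x_2$ is orthogonal to $1$ and $x$, has norm $c_1=\rho/\sqrt2$, and has mean $c_1^2s^2$ under the shift $s$. The same holds for $e_2$ with $c_2=1/\sqrt2$.

Average the joint likelihood ratios at $\pm\epsilon(s,t)$, subtract one, divide by $\epsilon^2$, and let $\epsilon\to0$. This shows
$$
s^2x_2+st\,xe+t^2e_2\in\mathcal C_\theta\qquad\text{for all }s,t. \tag{11}
$$
If $L=1$, then $x_2=0$. Taking $s=1/t$ and $t\to0$ gives $J(\theta)=0$.

Otherwise, put $u=x_2/c_1+e_2/c_2$ and $k=\sqrt{c_1c_2}$, so that $2k^2=\rho$ and $\mathbb E_\theta[u^2]=2$. A multiple of $u$ is a certificate. By (11) with $s^2=k/c_1$ and $t^2=k/c_2$, the function $v=xe+ku$ lies in the cone. The function $\varphi=xe-u/(2k)$ has mean
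$$
st-\frac{c_1s^2+c_2t^2}{2k}\le0
$$
under every shift, so it lies in the polar cone. Finally, $\mathbb E_\theta[v\varphi]=0$ and $xe=(v+\rho\varphi)/(1+\rho)$. The residual of the projection is therefore $\rho\varphi/(1+\rho)$. Since $\mathbb E_\theta[\varphi^2]=1+1/\rho$, its squared norm is $\rho/(1+\rho)$. ∎

## Appendix B: Proofs of Section 3

Put $d=\beta_0-b$ and $\zeta_b=U+dV$, which has variance $\sigma_b^2$. Write
$$
\tilde f=f(A,W)-m_X(W),\quad\Delta_A=m_A-\hat m_A,\quad\Delta_X=m_X-\hat m_X,\quad\Delta_g=g-\hat m_Y+\beta_0\hat m_X .
$$
Then
$$
R_A=\varepsilon_A+\Delta_A,\qquad R_b=\zeta_b+\Delta_g+d(\tilde f+\Delta_X). \tag{12}
$$
In particular, given the $W_i$, the vectors $D_i(\beta_0)$ are independent Gaussian with covariance $\mathrm{Id}$ and arbitrary means.

The lower bounds use the following construction. Put $\xi=\zeta_b/\sigma_b$ and decompose $V=\varrho\,\xi+V^\perp$, where $V^\perp$ is independent of $\xi$. The number $\varrho$ and the law of $V^\perp$ depend only on $b$ and $\Omega$. Fix the learners and a vector $\tilde\pi$. For a covariance matrix $\Sigma$, let $P_\Sigma$ be the law under which
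$$
D(b)=(R,e)\sim\mathcal N(0,\Sigma),\qquad X=\hat m_X(W)+\tilde\pi^TR+\varrho\,e+V^\perp ,
$$
with $W$, $D(b)$, and $V^\perp$ independent. Likelihood ratios between such laws depend only on $D(b)$.

**Lemma B.1.** *If $\Sigma\succeq\mathrm{Id}$, then $P_\Sigma$ is a hidden-variable law with coefficient $b$.*

**Proof.** Write $D(b)=(\varepsilon_A,\xi)+(H_A,H_e)$ with independent summands of laws $\mathcal N(0,\mathrm{Id})$ and $\mathcal N(0,\Sigma-\mathrm{Id})$. With $V=\varrho\xi+V^\perp$, we have
$$
\begin{aligned}
A&=[\hat m_A+H_A]+\varepsilon_A,\\
X&=[\hat m_X+\tilde\pi^T(A-\hat m_A)+\varrho H_e]+V,\\
Y&=bX+[\hat m_Y-b\hat m_X+\sigma_bH_e]+\sigma_b\xi .
\end{aligned}
$$
Given $(H_A,H_e)$, this is (5) with coefficient $b$ and reduced-form covariance $\Omega$. ∎

**Proof of Theorem 3.1.** *(a)* Given the $W_i$, the statistic in (6) is noncentral $\chi^2_N$. It is therefore stochastically larger than $\chi^2_N$.

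*(b)* Take the true regression functions under $P$ as learners, and choose a unit vector $u$ with $\kappa u=d\pi/\sigma_b$. By (12), we have $D(b)=(\varepsilon_A,\kappa u^T\varepsilon_A+\xi)$. Hence $P=P_\Sigma$ with $\tilde\pi=\pi-\varrho\kappa u$. The matrix $\Sigma$ is the identity except for the block
$$
\begin{pmatrix}1&\kappa\\\kappa&1+\kappa^2\end{pmatrix}
$$
belonging to $(u^TR,e)$. This block has eigenvalues $\lambda\le1$ and $1/\lambda$.

Let $v$ be a unit eigenvector of $\Sigma$ for $\lambda$, and put $\Sigma'=\Sigma+(1-\lambda)vv^T\succeq\mathrm{Id}$. By Lemmas B.1 and 2.2, every test of level $\alpha$ on $\mathcal P(b)$ has level $\alpha$ at $P_{\Sigma'}$. The likelihood ratio of $P_\Sigma^N$ to $P_{\Sigma'}^N$ is a nonincreasing function of $\sum_i(v^TD_i(b))^2$. This sum has law $\chi_N^2$ under $P_{\Sigma'}$ and $\lambda\chi^2_N$ under $P_\Sigma$. Thus (6) is the Neyman–Pearson test, and it has the stated power. By (a), it has level $\alpha$ on all of $\mathcal P(b)$.

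*(c)* By (12),
$$
v^TD_i(b)=G_i+t_i-\frac{d\,\tilde f_i}{\sqrt2\,\sigma_b},\qquad G_i=\frac{\hat u^T\varepsilon_{A,i}-\xi_i}{\sqrt2}.
$$
Here, $G_i$ is standard Gaussian and independent of $W_i$, and $t_i$ is a function of $W_i$ with $\mathbb E[t_i^2]=o(N^{-1/2})$. The law of large numbers gives $N^{-1}\sum_iG_i\tilde f_i\to|\pi|/\sqrt2$. Expanding the square yields
$$
\sum_i(v^TD_i(b))^2=\sum_iG_i^2-\sqrt N\,\frac{h|\pi|}{\sigma_b}+o_P(\sqrt N).
$$
Because $\Psi_N^{-1}(\alpha)=N-z_\alpha\sqrt{2N}+o(\sqrt N)$, the power has the stated limit. The envelope has the same limit because $1/\lambda=1+\kappa+O(\kappa^2)$. ∎

**Proof of Theorem 3.2.** *(a)* Condition on the $W_i$. The matrix with rows $D_i(\beta_0)^T$ is $\mathbf D=\mathbf G+\mathbf T$, where $\mathbf G$ is standard Gaussian and $\mathbf T$ is fixed. Choose an orthogonal projection $\Pi$ of rank $N-q-1$ with $\Pi\mathbf T=0$. Then
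$$
\mathbf D^T\mathbf D\succeq\mathbf D^T\Pi\mathbf D=\mathbf G^T\Pi\mathbf G, \tag{13}
$$
and the last matrix has the Wishart law that defines $c_N$.

*(b)* Put $a_1=N^{-1/4}+\delta_A$, $a_2=N^{-1/4}+\delta_g$, and $R_u=\pi^TR_A/|\pi|$. Write $\mathbb P_N$ for the sample mean. The central limit theorem gives $c_N/N=1+O(N^{-1/2})$.

We expand the sample moments using (12). A product of $U$ or $V$ with a function of $(A,W)$ is centered, and so is a product of $\varepsilon_A$ with a function of $W$. By Chebyshev's inequality, their sample means are $O_P(N^{-1/2})$. Similarly, $\mathbb P_N[\varepsilon_A\tilde f]=\pi+O_P(N^{-1/2})$, and the sample second moments of the noise have errors of this order. We bound the remaining terms by the Markov and Cauchy–Schwarz inequalities. This gives
$$
\begin{aligned}
\mathbb P_N[R_u^2]-c_N/N&=O_P(a_1^2),\\
\mathbb P_N[R_b^2]-\sigma_b^2c_N/N&\le O_P(a_2^2)+d^2\,O_P(1),\\
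\mathbb P_N[R_uR_b]&=d\,\big(|\pi|+O_P(a_1)\big)+O_P(a_1a_2),
\end{aligned}
$$
where the $O_P$ terms do not depend on $b$.

If $b\in C_N$, the matrix $\mathbb P_N[D(b)D(b)^T]-(c_N/N)\,\mathrm{Id}$ is positive semidefinite. Hence the first two left sides are nonnegative, and their product is at least the square of the third. Therefore
$$
|d|\,|\pi|\le O_P(a_1a_2)+|d|\,O_P(a_1)\qquad\text{for all }b\in C_N .
$$
The claim follows because $a_1\to0$.

*(c)* Put $a_l=N^{-1/4}+\delta_l$ for $l=1,2$. Choose $b$ with $d=ca_1a_2$, where $c>0$ is a small constant. Let
$$
u=\frac{\pi}{|\pi|},\qquad\kappa=\frac{d|\pi|}{\sigma_b},\qquad x=\frac{\delta_1^2}{4},\qquad y=\frac{\delta_2^2}{4\sigma_{\beta_0}^2},\qquad\tau=\frac{\alpha}{2\sqrt N}.
$$
Take independent standard Gaussian variables $H_1$ and $H_2$, and define the observations through
$$
\begin{aligned}
R&=\varepsilon_A+\sqrt x\,H_1u,\\
e&=\kappa u^TR+\xi+\sqrt y\,H_2,\\
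X&=\hat m_X+\pi^TR+\varrho\sqrt y\,H_2+V .
\end{aligned}
$$
With $U=\sigma_b\xi-dV$, we obtain
$$
Y-\hat m_Y-\beta_0(X-\hat m_X)=\sigma_be-d(X-\hat m_X)=U+(\sigma_b-d\varrho)\sqrt y\,H_2 .
$$
This is a hidden-variable law with coefficient $\beta_0$ and linear first stage $\pi$. We have $|\sigma_b-d\varrho|=|\operatorname{Cov}(U,\xi)|\le\sigma_{\beta_0}$. Its learner errors, computed in $L^2$ of $(W,H_1,H_2)$, therefore satisfy $\delta_A=\delta_1/2$ and $\delta_g\le\delta_2/2$, and $\delta_X$ is bounded by a constant.

The observed law is $P_\Sigma$ with $\tilde\pi=\pi-\varrho\kappa u$. The matrix $\Sigma$ is the identity except for the block
$$
\begin{pmatrix}1+x&\kappa(1+x)\\\kappa(1+x)&1+y+\kappa^2(1+x)\end{pmatrix}.
$$
Obtain $\Sigma'$ by adding $\tau$ to both diagonal entries of this block. The numbers $x+\tau$ and $y+\tau$ are at least constant multiples of $a_1^2$ and $a_2^2$. For small $c$, we thus have $\kappa\le1$ and $4\kappa^2\le(x+\tau)(y+\tau)$. This implies $\Sigma'\succeq\mathrm{Id}$. Lemmas B.1 and 2.2 give
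$$
P_{\Sigma'}(b\in\tilde C)\ge1-\alpha\qquad\text{and}\qquad P_\Sigma(\beta_0\in\tilde C)\ge1-\alpha .
$$

The block dominates the one in the proof of Theorem 3.1, so its eigenvalues $\lambda_1,\lambda_2$ exceed $1/3$. With $t_l=\tau/\lambda_l$, the Kullback–Leibler divergence is
$$
\mathrm{KL}(P_\Sigma,P_{\Sigma'})=\frac12\sum_{l=1}^2\Big(\log(1+t_l)-\frac{t_l}{1+t_l}\Big)\le\frac14\sum_{l=1}^2t_l^2\le\frac92\tau^2 .
$$
By Pinsker's inequality, the two sample laws are at total variation distance at most $3\alpha/4$. Under $P_\Sigma$, the set $\tilde C$ therefore contains both $b$ and $\beta_0$ with probability at least $1-11\alpha/4$.

It remains to remove the hidden variables. Use the random cell-wise construction from the proof of Lemma 2.2. As $K\to\infty$, the averaged probability of the last event converges to its value under $P_\Sigma$. By the law of large numbers, the learner errors of the realizations converge in probability to the values above. If $\delta_1$ or $\delta_2$ is zero, the corresponding error is identically zero. Hence some realization has all the stated properties. ∎

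**Proof of Proposition 3.3.** *(a)* Given the $W_i$, the vectors $D_i(\beta_0)$ are Gaussian with covariance at least $\mathrm{Id}$. Split off the excess as an independent Gaussian summand, condition on it, and include it in $\mathbf T$. Then (13) applies.

*(b)* Inequality (13) still holds, with $\Pi$ depending only on the $W_i$. It gives
$$
\lambda_{\min}(\mathbf D^T\mathbf D)\ge N-\|\mathbf G^T\mathbf G-N\,\mathrm{Id}\|_F-\operatorname{tr}\big(\mathbf G^T(\mathrm{Id}-\Pi)\mathbf G\big).
$$
The two subtracted terms are nonnegative, with expectations at most $\sqrt{KN}$ and $(q+1)^2$. Apply Markov's inequality.

*(c)* In the proof of Theorem 3.2(c), count $H_1$ and $H_2$ as part of the noise. Then $P_\Sigma$ is a law of the form (5) with error-free learners and enlarged, bounded noise covariances. The covariance of the instrument noise is unchanged if $\delta_1=0$. A confidence set that is valid for unknown covariances is in particular valid for $(\mathrm{Id},\Omega)$, so the bound under $P_\Sigma$ applies to it. Take $(\delta_1,\delta_2)=(0,1)$ for the first claim and $(1,1)$ for the second. ∎

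## Appendix C: Proofs of Section 4

**Proof of Theorem 4.1.** *(a)* Put $\Delta=m_A(W)-\hat m_A(W)$ and $\bar U=(Y-\beta_0X)/(B\sqrt{1+\beta_0^2})$. By (8), we have $\mathbb E[\bar U^2]\le1$, and $\mathbb E[\bar U\mid A,W]=\bar g(W)$ for a function with $|\bar g|\le1$. Since $R_A=\Delta+\varepsilon_A$,
$$
\big|\mathbb E[\varphi_j\bar U]\big|=\Big|\mathbb E\big[(1-\cos s^T\Delta)^k\,\chi(\omega^T\Delta)\,1_E(W)\,\bar g(W)\big]\Big|\le\mathbb E\big[(1-\cos s^T\Delta)^k\big]=\mathbb E[\psi_j]. \tag{14}
$$
Each of the two variables $\pm\varphi_j\bar U-\psi_j$ has nonpositive mean and second moment at most $K_j^2$. By Chebyshev's inequality, $\beta_0$ violates constraint $j$ with probability at most $\alpha2^{-j}$. Sum over $j$.

*(b)* We first find one relevant instrument in the enumeration. Let $\mathrm{He}_\nu$ denote the multivariate Hermite polynomials. By their completeness and the assumption, there is a multi-index $\nu$ of order at least $2k$ such that $\mathbb E[X\,\mathrm{He}_\nu(\varepsilon_A)\mid W]$ is not almost surely zero. Hence $\mathbb E[X\,\mathrm{He}_\nu(\varepsilon_A)1_E(W)]\ne0$ for some $E$ in the generating algebra. The entire function
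$$
\Lambda(\omega)=\mathbb E\big[X1_E(W)e^{i\omega^T\varepsilon_A+\omega^T\omega/2}\big]=\sum_{\nu}\frac{(i\omega)^\nu}{\nu!}\,\mathbb E\big[X\,\mathrm{He}_\nu(\varepsilon_A)1_E(W)\big]
$$
is therefore not a polynomial of degree less than $2k$. So one of its directional derivatives of order $2k$ is nonzero at some real point. By continuity, its central difference of order $2k$ with step $s$ is nonzero at $\omega$ for some $s,\omega\in\mathbb Q^q$.

Up to the factor $(-1/2)^k$, this difference equals
$$
\mathbb E\Big[X1_E(W)\,\big[(1-\cos s^Tt)^ke^{i\omega^Tt}\big]^\sharp(\varepsilon_A)\Big].
$$
Taking the real or imaginary part gives an index $j$ for which $\mathbb E[\varphi_jX]$ equals a constant $c\neq0$ if $\hat m_A=m_A$. The transformed polynomial is bounded and Lipschitz, and $\|\Delta\|_2\to0$. For the actual learners, we thus have $\mathbb P_N[\varphi_jX]\to c$ in probability.

Put $e_N=N^{-1/2}+\rho_N$. We have $0\le\mathbb E[\psi_j]\le(|s|^2/2)^k\rho_N$. By (14) and Chebyshev's inequality, both $\mathbb P_N[\psi_j]$ and $\mathbb P_N[\varphi_j(Y-\beta_0X)]$ are $O_P(e_N)$. Constraint $j$ now implies, for all $b\in C_N^*$,
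$$
|b-\beta_0|\,\big(|c|-o_P(1)\big)\le O_P(e_N)\,\big(1+|b-\beta_0|\big).
$$
The claim follows because $e_N\to0$. ∎
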